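# A short proof of the Balan–Ivanoff construction theorem for set-indexed Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan and Ivanoff proved that every set-indexed transition system satisfying an order-invariance condition is the transition system of an additive Markov process. We give a short, self-contained proof. On a finite semilattice the process is a Markov chain with relabelled increments, and its law is unique. The Markov property passes to smaller semilattices, so uniqueness makes Kolmogorov consistency automatic. In two supplements we give a short proof of the generator form of the theorem and reduce the invariance condition to a condition on two sets.

## 1. The theorem

### Setting

Let $\mathcal A$ be a family of sets that is closed under finite intersections and has a least member $o$. To recover the setting of Balan and Ivanoff [BI], take the nonempty members of their indexing collection and $o=\emptyset'$. Their topological assumptions will not be needed.

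A *semilattice* is a family $S\subseteq\mathcal A$ that contains $o$ and is closed under finite intersections. Any finitely many members of $\mathcal A$ lie in a finite semilattice. Write $\mathcal L(S)$ for the unions of finitely many (at least one) members of $S$, and $\mathcal R(S)$ for the ring of sets generated by $S$. In the notation of [BI], $\mathcal L(\mathcal A)=\mathcal A(u)\setminus\{\emptyset\}$ and $\mathcal R(\mathcal A)=\mathcal C(u)$.

A *transition system* $Q$ is a family of Markov kernels $Q_{BB'}$ on $\mathbb R$, indexed by the pairs $B\subseteq B'$ in $\mathcal L(\mathcal A)$, such that
$$
Q_{BB}(x,\cdot)=\delta_x,\qquad Q_{BB''}=Q_{BB'}Q_{B'B''}\quad(B\subseteq B'\subseteq B'').
$$
Fix such a system and a probability measure $\mu$ on $\mathbb R$.

**Definition.** A *$(Q,\mu)$-process on a semilattice $S$* is a family of real random variables $(X_C)_{C\in\mathcal R(S)}$ with the following properties.

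1. It is additive: $X_{C\cup D}=X_C+X_D$ a.s. whenever $C\cap D=\emptyset$.
2. $X_o$ has law $\mu$.
3. For $B\subseteq B'$ in $\mathcal L(S)$ and Borel $\Gamma$,
$$
P(X_{B'}\in\Gamma\mid\mathcal F^S_B)=Q_{BB'}(X_B,\Gamma)\quad\text{a.s.},\tag{M}
$$
where $\mathcal F_B^S$ is generated by the null sets and the $X_A$ with $A\in S$, $A\subseteq B$.

By inclusion–exclusion, an additive process is determined a.s. by its values on $S$, and $X_U$ is $\mathcal F_B^S$-measurable whenever $U\subseteq B$ are in $\mathcal L(S)$. For $S=\mathcal A$, the definition is that of a $Q$-Markov process with initial distribution $\mu$ in [BI], taken together with its unique additive extension.

An *ordering* of a finite semilattice $S$ is an enumeration $A_1,\dots,A_n$ in which every set comes after its proper subsets. In particular $A_1=o$. Put $U_0=\emptyset$ and $U_i=A_1\cup\dots\cup A_i$. The *chain of the ordering* is the Markov chain $Y_1,\dots,Y_n$ with $Y_1\sim\mu$ and successive kernels $Q_{U_1U_2},\dots,Q_{U_{n-1}U_n}$. Label its increments by the members of $S$:
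$$
\xi_{A_i}=Y_i-Y_{i-1},\qquad Y_0:=0.
$$
The invariance condition is the following.

> **(A)** For every finite semilattice $S$, the law of $(\xi_A)_{A\in S}$ is the same for all orderings of $S$.

This is Assumption 1 of [BI], where it is written as an equality of iterated integrals. We need it only for semilattices containing $o$, for which the variables $x_0$ and $x_1$ of [BI] coincide.

**Theorem 1** (Balan–Ivanoff). *A $(Q,\mu)$-process on $\mathcal A$ exists if and only if (A) holds. Its law is then unique.*

### Previous work

The existence assertion is Theorem 1 of [BI]. Necessity and uniqueness follow from their Proposition 5. Their existence proof has four parts:

- It defines a law for every tuple of increment sets through "extremal representations", and shows that the representations do not matter (Lemma 5).
- It verifies the Kolmogorov consistency conditions by computing with iterated integrals.
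- It proves additivity.
- It recovers the Markov property from a characterization by finite-dimensional laws (Lemma 4 and Propositions 4 and 5).

I know of no simpler earlier proof of the full theorem. Balan's thesis [B1], on which [BI] is based, gives two constructions by Kolmogorov's theorem. According to its abstract, one of them needs an extra geometric condition. The construction in [B2, Theorem 2.3] takes consistent finite-dimensional laws as a hypothesis. Herbin and Merzbach [HM] construct the process for homogeneous systems, which give Lévy processes. Balança [Ba] proves a construction theorem for a different Markov property, again checking consistency by computing with iterated integrals.

### What is new

The contribution is the proof in Section 2. It establishes the Markov property first, on finite semilattices, and **deduces consistency from uniqueness**. It uses no representations of increment sets, computes no iterated integrals, and never compares orderings of two different semilattices.

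The candidate law, the cells (called left neighbourhoods in [BI]) and the regrouping of an ordering all come from [BI]. What we need about them is proved below. Using uniqueness to make local solutions agree is a standard device elsewhere in probability.

Beyond elementary conditioning, we use only Kolmogorov's extension theorem: laws on $\mathbb R^J$, for the finite subsets $J$ of a set $I$, that are compatible under coordinate projections are the marginals of a unique law on $\mathbb R^I$.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 proves the generator form, [BI, Theorem 2], replacing the appendix of [BI] by one computation. Section 4 gives a two-set form of (A), which I have not seen elsewhere.

## 2. Proof of Theorem 1

In Steps 1–3, $S$ is a finite semilattice.

**Step 1: two facts about sets.** Each point $t\in\bigcup S$ lies in a least member $a(t)$ of $S$. The *cells* $C_A=\{t:a(t)=A\}$, $A\in S$, are disjoint, and some may be empty. A set $A\in S$ contains $t$ exactly when $a(t)\subseteq A$. So in every ordering, $a(t)$ is the first set that contains $t$. Hence
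$$
A=\bigcup_{A'\in S,\ A'\subseteq A}C_{A'},\qquad U_i\setminus U_{i-1}=C_{A_i}.\tag{1}
$$
In particular, $\mathcal R(S)$ consists of the unions of cells.

Given $B_1\subseteq\dots\subseteq B_r$ in $\mathcal L(S)$, we can *regroup* any ordering. List first the sets contained in $B_1$, then the remaining sets contained in $B_2$, and so on, and finally all other sets. Keep the old order within each group. A subset of $A$ lies in the group of $A$ or in an earlier group, so the result is again an ordering. Each $B_j$ is one of its partial unions $U_i$.

**Step 2: uniqueness on $S$.** Let $X$ be a $(Q,\mu)$-process on $S$, and take any ordering. The variables $X_{U_1},\dots,X_{U_i}$ are $\mathcal F^S_{U_i}$-measurable. So (M) shows that $(X_{U_i})_{i=1}^n$ has the law of the chain of that ordering. By (1), $(X_{C_A})_{A\in S}$ therefore has the law of $(\xi_A)_{A\in S}$.

By additivity, this determines the law of $X$. Since the ordering was arbitrary, it also shows that (A) holds for $S$.

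**Step 3: existence on $S$.** Assume (A). Let $(\xi_A)_{A\in S}$ have the common law, and set
$$
X_C=\sum_{A\in S:\ C_A\subseteq C}\xi_A,\qquad C\in\mathcal R(S).
$$
If $C_{A_i}$ is empty, then $U_i=U_{i-1}$, and so $\xi_{A_i}=0$ a.s. Hence $X$ is additive and $X_{C_A}=\xi_A$ a.s. By (1) and (A), for *every* ordering the sequence $(X_{U_i})_{i=1}^n$ has the law of the chain of that ordering. In particular $X_o\sim\mu$.

To check (M) for $B\subseteq B'$, regroup an ordering along $B\subseteq B'$. Then $B=U_k$ and $B'=U_l$ with $k\le l$, and $A_1,\dots,A_k$ are exactly the members of $S$ contained in $B$. By (1), each of these sets is a union of cells among the first $k$. So, up to null sets,
$$
\mathcal F_B^S=\sigma(X_{U_1},\dots,X_{U_k}).
$$
Thus (M) is the ordinary Markov property of the chain between times $k$ and $l$, whose kernel is $Q_{U_kU_{k+1}}\cdots Q_{U_{l-1}U_l}=Q_{BB'}$.

**Step 4: passage to $\mathcal A$.** For any semilattices $S\subseteq S'$, *a $(Q,\mu)$-process on $S'$ restricts to a $(Q,\mu)$-process on $S$.* Indeed, for $B\subseteq B'$ in $\mathcal L(S)$, the right side of (M) is measurable with respect to $\mathcal F_B^S\subseteq\mathcal F_B^{S'}$, so the tower property applies. Taking $S'=\mathcal A$ and using Step 2 proves uniqueness and the necessity of (A).

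Now assume (A). For finite $S$, let $P_S$ be the law of the process of Step 3. If $S\subseteq S'$ are finite, then $P_{S'}$ projects to the law of a $(Q,\mu)$-process on $S$. By uniqueness, this law is $P_S$. The finite semilattices are directed by inclusion, and their finite rings $\mathcal R(S)$ cover $\mathcal R(\mathcal A)$. Kolmogorov's theorem therefore gives a process $(X_C)_{C\in\mathcal R(\mathcal A)}$ with marginals $P_S$.

This process is additive and has $X_o\sim\mu$, since each such requirement involves at most three sets. Finally, fix $B\subseteq B'$ in $\mathcal L(\mathcal A)$. The identity
$$
P\bigl(F\cap\{X_{B'}\in\Gamma\}\bigr)=E\bigl[1_F\,Q_{BB'}(X_B,\Gamma)\bigr]
$$
holds whenever $F\in\mathcal F_B^S$ for some finite $S$ with $B,B'\in\mathcal L(S)$. These events form an algebra generating $\mathcal F_B^{\mathcal A}$, and both sides are finite measures in $F$. So the identity holds on $\mathcal F_B^{\mathcal A}$, which is (M). ∎

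**Remark (the empty set).** As in [BI], the process starts at $o$. If kernels $Q_{\emptyset B}$ are also given, then (M) for $B=\emptyset$ is equivalent to $\mu=Q_{\emptyset o}(0,\cdot)$, because $X_\emptyset=0$. It therefore cannot be required for arbitrary $\mu$, and it holds automatically for that particular $\mu$. If no such kernels are given, one can supply them by setting $Q_{\emptyset B}(x,\cdot)=\mu Q_{oB}$ for $B\ne\emptyset$.

## 3. The generator form

### Hypotheses

A *flow* is an increasing map $f:[0,a]\to\mathcal L(\mathcal A)$ with $f(0)=o$. Let $\mathfrak F$ be a family of flows that contains, for each ordering of each finite semilattice, a chosen flow $f$ with $f(t_i)=U_i$ at some times $t_1<\dots<t_n$. The collection of simple flows in [BI] is such a family.

Each $f\in\mathfrak F$ carries a one-parameter transition system $(Q^f_{st})$, with operators $T^f_{st}$ on the bounded Borel functions and generators $G^f_s$. We keep the standing regularity assumptions of [BI, §5]. The generators are defined on a dense subspace $\mathcal D$ that is invariant under the $T_{st}^f$, and $T^f_{st}h$ is strongly continuously differentiable in $s$ and $t$ for $h\in\mathcal D$. Integrating the backward equation $\partial_wT^f_{wt}h=-G^f_wT^f_{wt}h$ gives
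$$
\int_s^tG^f_wT^f_{wt}h\,dw=T^f_{st}h-h,\qquad h\in\mathcal D.\tag{K}
$$

There are two hypotheses on the generators.

**Matching.** If $f(s)=g(u)$ and $f(t)=g(v)$, with $f,g\in\mathfrak F$, $s<t$ and $u<v$, then
$$
\int_s^tG^f_wT^f_{wt}h\,dw=\int_u^vG^g_wT^g_{wv}h\,dw,\qquad h\in\mathcal D.\tag{G1}
$$
This is the generator form of the matching requirement as [BI] state it in words before their Assumption 2. The remark after the proof explains why that wording is needed.

**Consistency.** Take two orderings $(A_i)$ and $(A_i')$ of a finite semilattice, with $A_i=A'_{\pi(i)}$. Let $f,g$ be their flows, with times $t_i,u_i$. Let $E_x$ denote expectation for the Markov chain $Y_1=x,Y_2,\dots,Y_n$ with kernels $Q^g_{u_{j-1}u_j}$. Put
$$
Z_i=Y_1+\sum_{j=2}^i\bigl(Y_{\pi(j)}-Y_{\pi(j)-1}\bigr).
$$
For $2\le i\le n$ and $h_2,\dots,h_i\in\mathcal D$, put $m=\pi(i)$, $H=\prod_{j=2}^{i-1}h_j(Z_j-Z_{j-1})$, and
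$$
W=\begin{cases}H\,h_i(Z_i)&\text{if }m>\pi(j)\text{ for all }j<i,\\ H\,[h_i(Z_i)-h_i(Z_{i-1})]&\text{otherwise.}\end{cases}
$$
Regard $W$ as a function of the values $y_1,\dots,y_n$ of the chain. Let $\Phi(y_1,\dots,y_m)$ be obtained by integrating out $y_{m+1},\dots,y_n$ with the kernels of the chain. The hypothesis is that, for $\mu Q^f_{0t_1}$-almost every $x$,
$$
\begin{aligned}
&\int_{t_{i-1}}^{t_i}E_x\bigl[H\,(G^f_wT^f_{wt_i}h_i)(Z_{i-1})\bigr]\,dw\\
&\qquad=\int_{u_{m-1}}^{u_m}E_x\bigl[\bigl(G^g_vT^g_{vu_m}\Phi(Y_1,\dots,Y_{m-1},\cdot)\bigr)(Y_{m-1})\bigr]\,dv.
\end{aligned}\tag{G2}
$$
This is Assumption 5 of [BI], with their strings of operators $T^g$ written as expectations. The two cases for $W$ are their (b1) and (b2). As in [BI], the expressions are understood to be well defined: the functions to which generators are applied lie in $\mathcal D$, and the iterated integrals converge absolutely.

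**Theorem 2** (Balan–Ivanoff). *Assume (G1) and (G2). Then there are a transition system $Q$ and a $(Q,\mu)$-process $X$ on $\mathcal A$ such that $Q_{f(s)f(t)}=Q^f_{st}$ for all $f\in\mathfrak F$ and $s\le t$. Thus each $(X_{f(t)})_t$ is Markov with generators $G^f_s$.*

**Proof.** By (G1), (K) and density, $Q^f_{st}$ for $s<t$ depends only on the pair $(f(s),f(t))$. If $f(s)=f(t)$, then $T^f_{st}=T^f_{sr}$ for $s<r\le t$, and letting $r\downarrow s$ shows that this operator is the identity. So the definition $Q_{f(s)f(t)}:=Q^f_{st}$ is unambiguous for $s\le t$, and $\mu Q^f_{0t_1}=\mu$ in (G2). By regrouping (Step 1), any three nested members of $\mathcal L(\mathcal A)$ lie on one flow. Hence $Q$ is defined for all nested pairs and is a transition system.

By Theorem 1, it remains to check (A). Apply Fubini's theorem and (K) to both sides of (G2). This gives
$$
E_x\bigl[H\,(T^f_{t_{i-1}t_i}h_i-h_i)(Z_{i-1})\bigr]
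=E_x[W]-E_x\bigl[\Phi(Y_1,\dots,Y_{m-1},Y_{m-1})\bigr].
$$
Setting $y_m=y_{m-1}$ makes $Z_i=Z_{i-1}$. In the first case of the definition of $W$, both $H$ and $Z_{i-1}$ depend only on $y_1,\dots,y_{m-1}$, so the last term is $E_x[Hh_i(Z_{i-1})]$. In the second case, $W$ vanishes when $y_m=y_{m-1}$, so the last term is $0$. In both cases we obtain
$$
E_x\bigl[H\,(T^f_{t_{i-1}t_i}h_i)(Z_{i-1})\bigr]=E_x\bigl[H\,h_i(Z_i)\bigr].
$$

Integrate this against $1_\Gamma(x)\mu(dx)$ for Borel $\Gamma$. By density, the resulting identity holds for all bounded Borel $h_2,\dots,h_i$. The products $1_\Gamma(Z_1)H$ form a multiplicative class generating $\sigma(Z_1,\dots,Z_{i-1})$. So when $Y_1\sim\mu$, the sequence $Z$ is a Markov chain with kernels $Q^f_{t_{i-1}t_i}$. That is, $Z$ is the chain of the first ordering, while $Y$ is the chain of the second. By the definition of $Z$, the two chains have the same increment at each set $A_i=A'_{\pi(i)}$. This proves (A). ∎

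**Remark (matching at all times).** The displayed Assumptions 2 and 4 of [BI] mention only the distinguished times $0,t_1,\dots,t_n$. The sentence introducing Assumption 2 requires matching at all times, and the theorem is false without this.

To see it, take $\mathcal A=\{[0,z]:0\le z\le1\}$ and flows $f(t)=[0,\varphi_f(t)]$ with $\varphi_f$ smooth. Give each flow the Poisson transition system with mean function $\varphi_f$, and let $\mathcal D$ consist of all bounded Borel functions. On one nonconstant flow, replace the mean function by a different smooth nondecreasing function with the same values at the distinguished times. By (K), the displayed Assumptions 4 and 5 are unaffected. But the other flows force $E[X_{[0,z]}-X_o]=z$ for all $z$, which contradicts the altered flow. This issue does not affect Theorem 1.

## 4. Two sets suffice

For $U,V\in\mathcal L(\mathcal A)$, let $K_{U,V}(x,\cdot)$ be the law of $(y-x,\,z-y)$ under
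$$
Q_{U\cap V,\,U}(x,dy)\,Q_{U,\,U\cup V}(y,dz).
$$

**Proposition 3.** *Condition (A) is equivalent to the following. For all $U,V\in\mathcal L(\mathcal A)$ and $\mu Q_{o,U\cap V}$-almost every $x$, the law $K_{V,U}(x,\cdot)$ is obtained from $K_{U,V}(x,\cdot)$ by exchanging the two coordinates.*

**Proof.** Assume (A), and let $X$ be the process of Theorem 1. Then $K_{U,V}$ is a conditional law of $(X_{U\setminus V},X_{V\setminus U})$ given $X_{U\cap V}$, and $K_{V,U}$ is one of the exchanged pair. Almost sure uniqueness of conditional laws gives the condition.

Conversely, assume the condition. If two orderings of $S$ differ, then some adjacent pair of the first appears in the opposite order in the second. These two sets are incomparable, so exchanging them gives an ordering with one disagreement fewer. By this standard argument, it suffices to compare two orderings that differ by exchanging incomparable neighbours $A_i,A_{i+1}$, where necessarily $i\ge2$.

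Put $U=U_{i-1}\cup A_i$ and $V=U_{i-1}\cup A_{i+1}$. The set $A_i\cap A_{i+1}$ is listed before $A_i$, so $U\cap V=U_{i-1}$. The two chains have the same law up to time $i-1$, and $Y_{i-1}\sim\mu Q_{o,U\cap V}$. Given this past, the hypothesis says that $(\xi_{A_i},\xi_{A_{i+1}})$ has the same conditional law in both chains. Both then continue from $Y_{i-1}+\xi_{A_i}+\xi_{A_{i+1}}$ with the same kernels. Hence they give $(\xi_A)_{A\in S}$ the same law. ∎

## References

[B1] R. M. Balan, *Set-Markov processes*, Ph.D. thesis, University of Ottawa, 2001.

[B2] R. M. Balan, *Q-Markov random probability measures and their posterior distributions*, Stochastic Process. Appl. 109 (2004); arXiv:math/0412349.

[BI] R. M. Balan and B. G. Ivanoff, *A Markov property for set-indexed processes*, J. Theoret. Probab. 15 (2002); arXiv:math/0412350. Numbering refers to the arXiv version.

[Ba] P. Balança, *An increment type set-indexed Markov property*, J. Theoret. Probab. 28 (2015); arXiv:1207.6568.

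[HM] E. Herbin and E. Merzbach, *The set-indexed Lévy process: Stationarity, Markov and sample paths properties*, Stochastic Process. Appl. 123 (2013); arXiv:1108.0873.
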